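\documentclass{amsart}
\usepackage{amsmath,amssymb}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Var}{\operatorname{Var}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\begin{document}
\title{Quenched limit laws of transient excited random walks on integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study excited random walks on $\IZ$ with cookies of both signs and mean total drift per site $\delta>1$. For bounded i.i.d.\ cookie stacks and $\delta\in(2,4]$, Kosygina and Mountford \cite{KM11} obtained stable limit laws of index $\delta/2$ under the averaged measure. We prove that the same laws, with the same deterministic centering, hold in almost every fixed environment. More generally, we prove a quenched functional limit theorem for the hitting times for every $\delta>1$. The stacks need not be bounded or independent: it is enough that they are stationary, ergodic and non-degenerate, and that three ergodic averages converge at a polynomial rate. In rapidly mixing environments the centering is deterministic for $\delta\le4$. This can fail for every $\delta>4$, even in the i.i.d.\ case.
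\end{abstract}
\maketitle

\section{Introduction and main results}

The study of excited random walks (ERWs) began with Benjamini and Wilson \cite{BW03}, and Zerner \cite{Ze05} extended the model to random environments with many excitations per site. On $\IZ$ the main tool has been an encoding of the walk by a branching process. It was used in \cite{KKS75} for random walks in random environment and adapted to ERWs by Basdevant and Singh \cite{BS08a}, \cite{BS08b}.

For bounded i.i.d.\ stacks, the limit laws of transient ERWs were found in \cite{BS08b}, \cite{KZ08}, \cite{KM11}, and were completed and given functional form in \cite{KZ13}. Kosygina and Peterson \cite{KP17} extended them to i.i.d.\ infinite stacks generated by a finite Markov chain. Travers \cite{Tr18} extended them to bounded stacks which form a uniformly ergodic Markov chain in space. Whenever the environment is random, these limit laws are averaged over it. Here we keep the environment fixed.

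Let us define the model. A cookie environment is an array $\omega=(\omega_z(i))\in[0,1]^{\IZ\times\IN}$, and $\omega_z=\omega_z(\cdot)$ is called the stack at $z$. We assume that $\omega_z(i)=1/2$ for $i>M_z$, where the height $M_z\in\IN=\{1,2,\dots\}$ is a fixed measurable function of $\omega_z$. Under the \emph{quenched} measure $P_\omega$, each site $z$ carries a sequence of coin tosses. All tosses are independent, and the $i$-th toss at $z$ is a success with probability $\omega_z(i)$. The walk $X$ starts at $0$. On its $i$-th visit to $z$ it steps right if the $i$-th toss at $z$ is a success, and left otherwise. The environment has law $\IP$, and $P_0=\IE P_\omega$ is the \emph{averaged} measure. Put
\[
T_n=\inf\{j\ge0: X_j=n\},\qquad \delta_z=\sum_{i\ge1}(2\omega_z(i)-1),\qquad \delta=\IE\delta_0 .
\]
We make the following assumptions.
\begin{itemize}
\item[(B1)] Ergodicity: the sequence $(\omega_z)_{z\in\IZ}$ is stationary and ergodic.
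\item[(B2)] Non-degeneracy: $\IE\prod_{i\le M_0}\omega_0(i)>0$ and $\IE\prod_{i\le M_0}(1-\omega_0(i))>0$.
\item[(B3)] Averaging: $\IE M_0<\infty$, and there are $\kappa>0$ and $\theta<1$ with the following property. The indicator $\chi_z$ of $\{\prod_{i\le M_z}\omega_z(i)\ge\kappa\}$ has positive mean, and each of the three sequences $\zeta_z=\delta_z,\ M_z,\ \chi_z$ satisfies
\[
\IE\Big|\sum_{z=1}^n(\zeta_z-\IE\zeta_0)\Big|^r\le C_r\,n^{\theta r}\quad\text{for all } n,r\ge1 .
\]
\end{itemize}
For some statements we also need mixing.
\begin{itemize}
\item[(M)] The sequence $(\omega_z)$ is stationary, $M_0$ has moments of all orders, and the strong mixing coefficients of $(\omega_z)$ decay faster than every power.
\end{itemize}
Conditions (M) and (B2) imply (B1) and (B3), see Section~\ref{final}. They hold for the environments of \cite{KM11} and for the stationary environments of \cite{Tr18}. On the other hand, (B1)--(B3) require no mixing. For instance, they hold for every stationary ergodic arrangement of bounded, uniformly elliptic stacks which have the same total drift. Some condition beyond (B1) and (B2) is necessary, since there are ergodic environments with $\delta>2$ and zero speed \cite[Section 1]{Tr18}.

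For $\alpha\in(0,2]$ and $b>0$ let $Z_{\alpha,b}$ be the stable random variable with
\begin{equation}\label{stable}
\log Ee^{iuZ_{\alpha,b}}=
\begin{cases}
-b|u|^\alpha\big(1-i\operatorname{sgn}(u)\tan\frac{\pi\alpha}2\big),&\alpha\ne1,\\
-b|u|\big(1+\frac{2i}\pi\operatorname{sgn}(u)\log|u|\big),&\alpha=1.
\end{cases}
\end{equation}
Throughout, $\delta>1$, $\alpha=\min\{\delta/2,2\}$, and
\[
a_n=n^{2/\delta}\ \ (\delta<4),\qquad a_n=\sqrt{n\log n}\ \ (\delta=4),\qquad a_n=\sqrt n\ \ (\delta>4).
\]
In terms of hitting times, the known results for bounded i.i.d.\ stacks read as follows.

\begin{theorem}[\cite{BS08b}, \cite{KZ08}, \cite{KM11}, \cite{KZ13}]\label{old}
Suppose that the stacks are i.i.d., have bounded height, and satisfy (B2). Then under $P_0$ the variables $(T_n-c_n)/a_n$ converge in law to $Z_{\alpha,b}$ for some $b>0$. Here $c_n=0$ if $\delta<2$, $c_n$ is asymptotic to a multiple of $n\log n$ if $\delta=2$, and $c_n=n/v$ if $\delta>2$, where $v>0$ is the speed of the walk.
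\end{theorem}

The case $\delta\in(2,4]$, with the corresponding statement for $X_n$, is the main theorem of \cite{KM11}. Theorem~\ref{old} closely resembles the result of \cite{KKS75} for random walks in random environment. In that model the non-Gaussian laws are produced by the environment and have no almost sure quenched counterpart \cite{PZ09}, \cite{Pe09}. We show that ERWs behave differently.

Let $D_{n,k}$ be the number of steps from $k$ to $k-1$ before time $T_n$. Let $A_k(\omega)$ be the $P_\omega$-expectation of the total number of steps that the walk ever makes along the edges of $[0,k]$.

\begin{theorem}\label{main1}
Assume (B1)--(B3) and $\delta>1$. Then $X_n\to\infty$ $P_0$-a.s., and there is a constant $b>0$ such that for $\IP$-a.e.\ $\omega$, under $P_\omega$,
\begin{equation}\label{flt}
\Big(\frac{T_{[nx]}-A_{n,[nx]}}{a_n}\Big)_{0\le x\le1}\ \Rightarrow\ (\cZ(x))_{0\le x\le 1}
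\end{equation}
in the Skorokhod $M_1$ topology. Here $\cZ$ is the L\'evy process with $\cZ(1)$ distributed as $Z_{\alpha,b}$, and
\[
A_{n,k}=0\ \ (\delta<2),\qquad A_{n,k}=c_*k+\log n\sum_{z=1}^k\beta_z\ \ (\delta=2),\qquad A_{n,k}=A_k\ \ (\delta>2),
\]
for a constant $c_*$ and a stationary ergodic sequence $\beta_z=\beta_z(\omega)$.

If $\delta\le4$, then $\Lambda=\lim_n n^{-1}E_0[D_{n,0}^\delta]$ exists in $(0,\infty)$, and
\begin{equation}\label{b}
b=-\frac{\Gamma(-\alpha)\cos(\pi\alpha/2)}{2^\alpha\Gamma(\alpha)}\,\Lambda\ \ (\delta\ne2,4),\qquad
b=\frac{\pi\Lambda}4\ \ (\delta=2),\qquad b=\frac\Lambda{16}\ \ (\delta=4).
\end{equation}
If $\delta=2$, then $\IE\beta_0=\Lambda/2$. If $\delta>2$, then $v^{-1}:=\IE A_1<\infty$ and $A_k/k\to v^{-1}$ $\IP$-a.s.
\end{theorem}

\begin{theorem}\label{main2}
Assume (M), (B2) and $\delta>1$. The following statements hold under $P_\omega$ for $\IP$-a.e.\ $\omega$.
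\begin{itemize}
\item[(i)] If $\delta\in(1,2)$, then $X_n/n^{\delta/2}\Rightarrow (Z_{\delta/2,b})^{-\delta/2}$.
\item[(ii)] If $\delta=2$, then \eqref{flt} holds with $A_{n,k}$ replaced by $k(\frac\Lambda2\log n+c_*)$. If $x_n$ is the positive solution of $x(\frac\Lambda2\log x+c_*)=n$, then
\[\frac{X_n-x_n}{n/\log^2n}\Rightarrow-\frac4{\Lambda^2}Z_{1,b}.\]
\item[(iii)] If $\delta\in(2,4]$, then \eqref{flt} holds with $A_{n,k}$ replaced by $k/v$, and
\[\frac{X_n-vn}{a_n}\Rightarrow-v^{1+2/\delta}Z_{\delta/2,b}.\]
\item[(iv)] If $\delta>4$, then $\big(X_n-v(2n-A_{[vn]})\big)/\sqrt n\Rightarrow-v^{3/2}Z_{2,b}$.
\end{itemize}
In each case $X_n$ may be replaced by $\sup_{i\le n}X_i$ or $\inf_{i\ge n}X_i$.

For $\delta>4$ the law of $(A_n-n/v)/\sqrt n$ under $\IP$ converges to a centered normal law. For every $\delta>4$ there is a bounded i.i.d.\ environment for which this law is non-degenerate, so that no deterministic centering can be used in \eqref{flt}.
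\end{theorem}

\begin{remark}{\em Integrating over $\omega$ gives averaged limit laws under (M) and (B2). In particular, part (iii) contains the main theorem of \cite{KM11}. Part (ii) also specifies the centering at $\delta=2$ to the order of the fluctuations, whereas the statements in \cite{KP17} and \cite{Tr18} give its leading term. The random centering in (iv) is analogous to the one known for random walks in random environment \cite{Go07}. We do not treat stacks with infinitely many biased cookies, which are allowed in \cite{KP17}.}
\end{remark}

The earlier proofs use a renewal structure and exact tail asymptotics for the excursions of a branching process. In a fixed environment this process is inhomogeneous in time, so we compute the characteristic function of its progeny directly. We borrow three ideas. The generator $G$ of Section~\ref{corr} and its harmonic function $y^\delta$ come from \cite{KM11}. An approximate martingale built from a Bessel function was used by Basdevant and Singh \cite[Section 4]{BS08b} for one excursion in a homogeneous environment. Adding a corrector to a test function is a classical device \cite{PSV77}. Our corrector averages the environment over a window equal to the current population size, which makes it effective on all scales at once.

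Section~\ref{bp} introduces the branching process and states two results about it, Theorems~\ref{life} and~\ref{prog}. Section~\ref{corr} contains the main lemma, and Section~\ref{lifeproof} uses it to prove Theorem~\ref{life}. In Section~\ref{cond} we reduce Theorem~\ref{prog} to three conditions, which are checked in Sections~\ref{secA}--\ref{secC}. We return to the walk in Section~\ref{final}. Some elementary estimates are left to the Appendix.

\section{Reduction to branching processes}\label{bp}

From now on (B1)--(B3) hold and $\delta>1$. We read the environment from right to left: \emph{generation} $t\in\IZ$ uses the stack and the tosses at site $-t-1$. With a subscript denoting a generation, $M_t,\delta_t,\chi_t$ refer to this stack. For $y\in\IN$ let
\[
\Phi_t(y)=1+\#\{\text{failures before the $y$-th success in generation }t\}.
\]
The maps $\Phi_t:\IN\to\IN$ are non-decreasing and are independent under $P_\omega$. Set
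\[
Y_{s,s}=1,\quad Y_{s,t+1}=\Phi_t(Y_{s,t})\ \ (t\ge s),\qquad Y_t^L=Y_{t-L,t},\qquad Y_t=\lim_{L\to\infty}Y^L_t .
\]
Thus $Y_{s,\cdot}-1$ is the branching process of \cite{BS08a}, \cite{KM11}. The limit defining $Y_t$ is monotone, as in Loynes' construction \cite{Lo62}. We generate the tosses from i.i.d.\ uniform variables independent of $\omega$. The stacks and the tosses are then jointly stationary and ergodic under $P_0$. Let $\mathcal F_t$ be generated by the tosses of the generations before $t$.

Corollary~\ref{cor} will show that a.s.\ all $Y_t$ are finite and $Y_t=1$ for infinitely many $t>0$. Let us see what this gives for the walk. Fix a time $m$, and let $L_k$ count the steps from $k$ to $k-1$ up to time $m$. Just before any such step, the walk has made at most $L_{k+1}$ steps from $k$ to $k+1$. Hence $L_k+1\le\Phi_{-k-1}(L_{k+1}+1)$. Since $L_k=0$ for $k>m$, we get $L_k+1\le Y_{-k}$ for all $k$ and $m$. So the walk is bounded below and crosses each edge finitely often, that is, $X_n\to\infty$.

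For $0\le k<n$, the walk makes $D_{n,k+1}+1$ steps from $k$ to $k+1$ before $T_n$, and its last step from $k$ before $T_n$ is to the right. Therefore $D_{n,k}+1=Y_{-n,-k}$ for $0\le k\le n$. From $T_n=n+2\sum_{k\le n}D_{n,k}$ we obtain
\begin{equation}\label{Tn}
T_n=\sum_{t=-n}^{-1}(2Y_{-n,t}-1)+\Theta_n,\qquad 0\le\Theta_n\le\Theta,
\end{equation}
where $\Theta<\infty$ is the total number of steps along the edges of $(-\infty,0]$. For $k\ge1$ the edge $\{k-1,k\}$ is crossed $2Y_{-k}-1$ times in total. Consequently $A_{n,k}=\sum_{t=-k}^{-1}(2\mu_t-1)$, where
\[
\mu_t=\tfrac12\ \ (\delta<2),\qquad \mu_t=\tfrac12(1+c_*+\beta_{-t}\log n)\ \ (\delta=2),\qquad \mu_t=E_\omega Y_t\ \ (\delta>2).
\]
The quantities $c_*$ and $\beta_z$ are defined in \eqref{beta}. Put
\[
S_n(j,k)=\frac2{a_n}\sum_{t=j}^{k-1}(Y_t-\mu_t),\qquad
\pi_{s,L}=P_\omega\big(Y_{s,t}>1\text{ for all }t\in(s,s+L]\big),
\]
and write $\|\cdot\|_r$ for the norm of $L^r(\IP)$.

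\begin{theorem}\label{life}
For all $r\ge1$ and $\epsilon>0$ there is $C$ such that $\|\pi_{s,L}\|_r\le CL^{-\delta+\epsilon}$ for all $s\in\IZ$ and $L\in\IN$.
\end{theorem}

\begin{theorem}\label{prog}
There is $b>0$, given by \eqref{b} if $\delta\le4$, such that the following holds for $\IP$-a.e.\ $\omega$. Let $k^n_0\le\dots\le k^n_m$ be integers in $[-n,n]$ with $k_i^n/n\to x_i$. Then under $P_\omega$ the variables $S_n(k^n_{i-1},k^n_i)$, $1\le i\le m$, converge jointly in law to independent variables distributed as $\cZ(x_i-x_{i-1})$.
\end{theorem}

The constants $c,C,K$ may change from line to line. They may depend on $\IP$ and on the exponents in use, but not on $\omega,t,y,n,L$. We shall often use the following consequence of Markov's inequality and the Borel--Cantelli lemma. If the index $i$ takes polynomially many values for each $n$, then
\begin{equation}\label{BC}
\sup_i\|\xi_{n,i}\|_r\le C_{r,\epsilon}n^{a+\epsilon}\ \text{ for all }r,\epsilon
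\quad\Longrightarrow\quad \max_i|\xi_{n,i}|\le n^{a+o(1)}\quad\IP\text{-a.s.}
\end{equation}

\section{The corrected generator and its properties}\label{corr}

The first lemma is proved in the Appendix.

\begin{lemma}\label{elem}
Let $y\in\IN$ and $r\ge1$.
\begin{itemize}
\item[(i)] The increment $\Delta=\Phi_t(y)-y$ satisfies
\[|E_\omega\Delta-(1-\delta_t)|\le \frac{CM_t^2}y,\quad |E_\omega\Delta^2-2y|\le CM_t^2,\quad E_\omega|\Delta|^r\le CM_t^ry^{r/2}.\]
\item[(ii)] $E_\omega\big[(\Phi_{t-1}\circ\dots\circ\Phi_s(y))^r\big]\le C(y+M_s+\dots+M_{t-1})^r$ for $s<t$.
\item[(iii)] If $y\le t-s$ and $\chi_t=1$, then
\[P_\omega\big(\Phi_t\circ\dots\circ\Phi_s(y)=1\big)\ge\kappa\exp\Big(-1-4\sum_{j=1}^{t-s}\frac{M_{t-j}}j\Big).\]
\end{itemize}
\end{lemma}

Part (i) suggests the generator
\[Gf(y)=yf''(y)+(1-\delta)f'(y),\qquad\text{for which}\quad Gy^p=p(p-\delta)y^{p-1}.\]
In a fixed environment there is an additional term $(\delta-\delta_t)f'(y)$ of the same order. We now remove it.

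Fix $\gamma$ with $0<\gamma<\min\{1-\theta,\delta-1,1/2\}$, and let
\[Q_t=M_t+\sup_{j\ge1}j^{\gamma-1}\Big|\sum_{i=0}^{j-1}(\delta-\delta_{t+i})\Big|\ \ge1 .\]
Bounding a high power of the supremum by the sum of the powers and using (B3), we see that $Q_t$ has moments of all orders. Fix a smooth function $\phi$ on $[0,\infty)$ with $\phi(0)=1$ and $\phi=0$ on $[1,\infty)$. For $f\in C^3([1,\infty);\mathbb C)$ define
\begin{gather*}
\psi_t(y)=\sum_{j\ge0}(\delta-\delta_{t+j})\phi(j/y),\qquad f_t(y)=f(y)+\psi_t(y)f'(y),\\
R_tf(y)=E_\omega f_{t+1}(\Phi_t(y))-f_t(y)-Gf(y),\qquad
[f]_p=\max_{1\le j\le3}\ \sup_{y\ge1}y^{j-p}|f^{(j)}(y)|.
\end{gather*}
The operator $R_t$ is linear and vanishes on constants.

\begin{lemma}[Main lemma]\label{key}
For every $p\ge1$ there is $K$ such that, if $[f]_p<\infty$, then for all $t\in\IZ$ and $y\in\IN$
\[|\psi_t(y)|\le KQ_ty^{1-\gamma},\qquad |R_tf(y)|\le K[f]_p\,Q_t^K\,y^{p-1-\gamma}.\]
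\end{lemma}

\begin{proof}
We may assume $[f]_p=1$. Let $\Delta=\Phi_t(y)-y$.

\emph{Step 1.} Every $x$ between $y$ and $y+\Delta$ satisfies $\max\{x/y,y/x\}\le4(1+\Delta^2/y)$. Indeed, $x/y\le1+|\Delta|/\sqrt y$, and if $x<y/2$ then $y/x\le y\le4\Delta^2/y$. Suppose that $|g^{(j)}(x)|\le x^{q-j}$ on $[1,\infty)$. By Lemma~\ref{elem}(i), the Taylor polynomial of $g$ of degree $j-1$ at $y$ then approximates $g(y+\Delta)$ with mean absolute error at most $KM_t^Ky^{q-j/2}$. Taking $g=f$ and $j=3$ gives
\begin{equation}\label{taylor}
E_\omega f(y+\Delta)=f(y)+Gf(y)+(\delta-\delta_t)f'(y)+O(Q_t^Ky^{p-3/2}).
\end{equation}

\emph{Step 2.} Let $y\ge1$ be real and $s\in\{t,t+1\}$. If $g\in C^1[0,\infty)$ vanishes on $[y,\infty)$, summation by parts gives
\[\Big|\sum_{j\ge0}(\delta-\delta_{s+j})g(j)\Big|\le CQ_t\,y^{1-\gamma}\int_0^y|g'(x)|\,dx .\]
Apply this to $g(x)=\partial_y^i\phi(x/y)$ and to $g(x)=\phi(x/y)-\phi((x+1)/y)$. The integrals are $O(y^{-i})$ and $O(y^{-1})$ respectively. Hence
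\begin{align}
|\psi_s^{(i)}(y)|&\le CQ_ty^{1-\gamma-i},\qquad i=0,1,2,\label{psi1}\\
\psi_{t+1}(y)-\psi_t(y)&=-(\delta-\delta_t)+O(Q_ty^{-\gamma}).\label{psi2}
\end{align}

\emph{Step 3.} By \eqref{psi1}, the function $g=\psi_{t+1}f'$ satisfies $|g^{(i)}(x)|\le CQ_tx^{p-\gamma-i}$ for $i\le2$. Step 1 with $j=2$, together with $|E_\omega\Delta|\le CM_t^2$, gives $E_\omega g(y+\Delta)=g(y)+O(Q_t^Ky^{p-1-\gamma})$. By \eqref{psi2},
\[g(y)=\psi_t(y)f'(y)-(\delta-\delta_t)f'(y)+O(Q_ty^{p-1-\gamma}).\]
Adding these relations to \eqref{taylor} proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{life} and its consequences}\label{lifeproof}

\begin{proof}[Proof of Theorem~\ref{life}]
We may take $s=0$ and $L$ large. Fix $p\in(1,\delta)$ and a small $\eta>0$, and put $\ell=\lceil L^\eta\rceil$. Let $K_0$ be a large constant. Call $\omega$ \emph{good} if for all $t\in[0,L]$
\[K_0Q_t^{K_0}\le\ell,\qquad \sum_{j=t}^{t+2\ell-1}M_j\le4\ell\,\IE M_0,\qquad\sum_{j=t+\ell}^{t+2\ell-1}\chi_j\ge\frac\ell2\,\IE\chi_0 .\]
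By (B3), the probability that $\omega$ is not good decays faster than every power of $L$. It remains to bound $\pi_{0,L}$ for good $\omega$. Write $V_t=Y_{0,t}$.

\emph{Step 1: returning to $[1,\ell]$.} We use a standard passage time argument, cf.\ \cite{AIM96}. Let $f(y)=y^p$ and $F_t=f_t+\ell^p$. If $K_0$ is large, Lemma~\ref{key} shows for $t\in[0,L]$ that $0\le F_t(y)\le3(y\vee\ell)^p$ for all $y$, and that
\[E_\omega F_{t+1}(\Phi_t(y))\le F_t(y)-\tfrac12p(\delta-p)y^{p-1}\le F_t(y)-cpF_t(y)^{1-1/p}\quad\text{for }y>\ell .\]
The $p$-th root of the right side is at most $F_t(y)^{1/p}-c$. For $a\ge0$ the function $x\mapsto(x^{1/p}+a)^p$ is increasing and concave. By Jensen's inequality, $(F_t(V_t)^{1/p}+c(t-s))^p$, $s\le t\le L$, stopped when $V$ enters $[1,\ell]$, is therefore a supermartingale. For $0\le s<s+m\le L$ we obtain
\begin{equation}\label{pass}
P_\omega\big(V_t>\ell\text{ for all }t\in[s,s+m]\,\big|\,\mathcal F_s\big)\le C(V_s/m)^p .
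\end{equation}

\emph{Step 2: going from $[1,\ell]$ to $1$.} For $s\in[0,L]$,
\[\sum_{t=s+\ell}^{s+2\ell-1}\ \sum_{j=1}^{t-s}\frac{M_{t-j}}j\le4\ell\,\IE M_0\,(1+\log2\ell).\]
So for some $t\in[s+\ell,s+2\ell)$ with $\chi_t=1$ the inner sum is at most $8(1+\log 2\ell)\IE M_0/\IE\chi_0$. By Lemma~\ref{elem}(iii), on $\{V_s\le\ell\}$ the chain visits $1$ during $(s,s+2\ell]$ with conditional probability at least $\ell^{-K_1}$. The integer $K_1$ does not depend on $\eta$.

\emph{Step 3.} Let $N=\ell^{K_1+1}$, $\rho_0=0$, and $\rho_{i+1}=\inf\{t\ge\rho_i+2\ell:V_t\le\ell\}$. By Step 2, the probability that $\rho_N\le L$ and $V$ avoids $1$ on $(0,L]$ is at most $(1-\ell^{-K_1})^N\le e^{-\ell}$.

If $\rho_N>L$, then for some $i<N$ we have $\rho_i\le iL/N$ and $\rho_{i+1}-\rho_i>L/N$. By Lemma~\ref{elem}(ii), $E_\omega[V_{\rho_i+2\ell}^p\,|\,\mathcal F_{\rho_i}]\le C\ell^p$ on $\{\rho_i\le L\}$. For small $\eta$ we have $[L/N]-2\ell\ge L/(2N)$. Applying \eqref{pass} at time $\rho_i+2\ell$, we conclude that
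\[\pi_{0,L}\le e^{-\ell}+CN(\ell N/L)^p .\]
This is at most $CL^{-\delta+\epsilon}$ if $p$ is close to $\delta$ and $\eta$ is small.
\end{proof}

\begin{corollary}\label{cor}
Let $r\ge1$, $\epsilon>0$, $q\ge0$ and $L\in\IN$.
\begin{itemize}
\item[(i)] We have
\[\big\|E_\omega[(Y_t^{2L})^q;Y^{2L}_t\ne Y^L_t]\big\|_r\le CL^{q+1-\delta+\epsilon},\quad
\big\|E_\omega(Y^L_t)^q\big\|_r\le CL^{(q+1-\delta)^++\epsilon}.\]
\item[(ii)] Almost surely all $Y_t$ are finite, $Y_{t+1}=\Phi_t(Y_t)$, and $\{t:Y_t=1\}$ is unbounded in both directions. If $q<\delta-1$, then
\[\|E_\omega Y_t^q\|_r<\infty,\qquad\big\|E_\omega[Y_t^q;Y_t\ne Y_t^L]\big\|_r\le CL^{q+1-\delta+\epsilon}.\]
\item[(iii)] $\big\|P_\omega(Y_t>1\text{ for all }t\in[s,s+L])\big\|_r\le CL^{1-\delta+\epsilon}$.
\item[(iv)] $\max_{|s|\le n}P_\omega\big(\sum_{t\ge s}(Y_t-Y_{s,t})>\epsilon\sqrt n\big)\to0$ $\IP$-a.s.
\end{itemize}
\end{corollary}

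\begin{proof}
(i) If $Y_{t-2L,\cdot}$ visits $1$ during $[t-L,t]$, then by monotonicity it agrees with $Y_{t-L,\cdot}$ from that time on. Splitting according to its last visit to $1$, we get
\[P_\omega(Y_t^{2L}\ne Y^L_t)\le\sum_{s=t-2L}^{t-L-1}\pi_{s,L}.\]
By Lemma~\ref{elem}(ii), $Y^{2L}_t/L$ is bounded in every $L^p(P_0)$. The first estimate follows from Theorem~\ref{life} and H\"older's inequality, with an exponent close to $1$ on the indicator. The second follows by summing the first over dyadic scales.

(ii) By (i) with $q=0$ and the Borel--Cantelli lemma, $Y_t^L=Y_t$ for all large $L$. This gives finiteness and the recursion. Since $\IE\chi_0>0$, we have $P_0(Y_0=1)>0$, and ergodicity gives the visits to $1$. The two estimates follow by summing the first bound in (i) over the scales $1,2,4,\dots$ and $L,2L,4L,\dots$ respectively.

(iii) Splitting according to the last visit to $1$ before time $s$ bounds the probability by $\sum_{j\ge1}\pi_{s-j,L+j}$.

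(iv) Let $L=[n^{\gamma/8}]$. Use (iii), (ii) with $q=\gamma$, and \eqref{BC}. With $P_\omega$-probability tending to $1$ uniformly in $|s|\le n$, the process $Y$ visits $1$ during $[s,s+L]$ and stays below $n^{1/4}$ there. On this event the sum is at most $(L+1)n^{1/4}=o(\sqrt n)$.
\end{proof}

\section{Conditions which imply Theorem~\ref{prog}}\label{cond}

Here and in Section~\ref{secA} we assume $\delta\le4$, so that $\alpha=\delta/2$. Since $Gy^\delta=0$, the function
\[H_t=R_t[y^\delta]\]
is the drift of the corrected version of $y^\delta$. Lemma~\ref{key} gives $|H_t(y)|\le KQ_t^Ky^{\delta-1-\gamma}$. By Corollary~\ref{cor}(ii) we may therefore define
\[\Lambda=E_0H_0(Y_0).\]
Condition (C) below identifies this number with the one in Theorem~\ref{main1}. Using principal branches, let
\[
\Psi(u)=\frac{\Gamma(-\alpha)}{2^\alpha\Gamma(\alpha)}(-iu)^\alpha\ \ (\delta\ne2,4),\qquad
\Psi(u)=-\frac{iu}2\log(-iu)\ \ (\delta=2),
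\]
and $\Psi(u)=-u^2/16$ if $\delta=4$. Then $\Lambda\Psi(u)$ equals the right side of \eqref{stable}, with $b$ as in \eqref{b}.

Let $U(z)=2(z/2)^\alpha \mathrm K_\alpha(z)/\Gamma(\alpha)$, where $\mathrm K_\alpha$ is the modified Bessel function of the second kind. We use $U$ only on the rays $\arg z=\pm\pi/4$, where the following facts are standard \cite[\S\S10.25, 10.27, 10.31, 10.40]{NIST}. The function $U$ solves $zU''+(1-\delta)U'=zU$. It decays exponentially at infinity, as do its derivatives. Finally, $U=1+\Pi+\rho$, where
\begin{equation}\label{Pi}
\Pi(z)=\begin{cases}
c_\delta z^\delta,&1<\delta<2,\\
\frac12z^2\log z+c_2z^2,&\delta=2,\\
-z^2/(2\delta-4)+c_\delta z^\delta,&2<\delta<4,\\
-\frac14z^2-\frac1{16}z^4\log z+c_4z^4,&\delta=4.
\end{cases}
\end{equation}
Here $c_\delta=2^{-\delta}\Gamma(-\alpha)/\Gamma(\alpha)$ for $\delta\neq 2,4$, and $c_2,c_4$ are real. As $z\to0$, the remainder $\rho$ is $O(z^2)$, $O(z^4\log z)$, $O(z^4)$, $O(z^6\log z)$ in the four cases, and these estimates may be differentiated.

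For real $u\ne0$ put
\[\lambda=-2iu/a_n,\qquad h(y)=U(\sqrt\lambda\,y),\qquad h_t=h+\psi_th' .\]
Then $Gh=\lambda yh$. Since $|U(z)-1|+|zU'(z)|\le C\min\{1,|z|\}$, we also have
\begin{equation}\label{h1}
|h_t(y)-1|\le CQ_t|\lambda|^{\gamma/2}y^\gamma .
\end{equation}

\begin{lemma}\label{suff}
Let $\delta\le4$. Suppose that there are real functions $m_t(y)$, depending on $\omega$ and $n$, with $|m_t(y)|\le KQ_t^Ky\log n$, such that the following conditions hold with $w_t(y)=y-m_t(y)$.
\begin{itemize}
\item[(A)] For each $u\ne0$ there are constants $\epsilon_n\to0$ such that the function $J_t(y)=E_\omega h_{t+1}(\Phi_t(y))-e^{\lambda w_t(y)}h_t(y)$ satisfies
\[|nJ_t(y)-\Psi(u)H_t(y)|\le\epsilon_nQ_t^Ky^{\delta-1-\gamma/4}\quad\text{for all }t,y.\]
\item[(B)] $\displaystyle\max_{-n\le j\le k\le n}E_\omega\Big|\sum_{t=j}^{k-1}(m_t(Y_t)-\mu_t)\Big|=o(a_n)$ $\IP$-a.s.
\item[(C)] $\Lambda=\lim_n n^{-1}E_0[D_{n,0}^\delta]>0$.
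\end{itemize}
Then Theorem~\ref{prog} holds for this $\delta$.
\end{lemma}

\begin{proof}
We shall use \eqref{BC} and the ergodic theorem for countably many sequences, none of which depends on $u$. Fix an $\omega$ for which all these statements and (B) hold. Let $-n\le j\le k\le n$, and let $\Xi$ be $\mathcal F_j$-measurable with $|\Xi|\le1$. All error terms below are uniform in $j,k,\Xi$. Set
\[W_k=\exp\Big(-\lambda\sum_{t=j}^{k-1}w_t(Y_t)\Big),\qquad I(k)=E_\omega[\Xi W_k].\]
The variable $W_{t+1}$ is $\mathcal F_t$-measurable and has modulus $1$. Hence
\[E_\omega[\Xi W_kh_k(Y_k)]-E_\omega[\Xi h_j(Y_j)]=\sum_{t=j}^{k-1}E_\omega[\Xi W_{t+1}J_t(Y_t)].\]
By \eqref{h1}, Corollary~\ref{cor}(ii) and \eqref{BC}, the left side is $I(k)-I(j)+o(1)$. By the ergodic theorem, $\sum_{|t|\le n}Q_t^KE_\omega Y_t^{\delta-1-\gamma/4}=O(n)$. So (A) yields
\begin{equation}\label{inteq}
I(k)=I(j)+\frac{\Psi(u)}n\sum_{t=j}^{k-1}E_\omega[\Xi W_{t+1}H_t(Y_t)]+o(1).
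\end{equation}

We claim that $H_t(Y_t)$ may be replaced by $\Lambda$ in \eqref{inteq}. Put $B_t=H_t(Y_t)-\Lambda$ and fix $N\in\IN$. By Corollary~\ref{cor}(ii) and \eqref{BC}, there is $r>1$ such that $E_\omega|B_t|^r\le n^{o(1)}$ for $|t|\le2n$. If $r'$ is the conjugate exponent and $0\le i<N$, then likewise
\[E_\omega|W_{t+i+1}-W_{t+1}|^{r'}\le C\sum_{l=1}^iE_\omega|\lambda w_{t+l}(Y_{t+l})|^\gamma\le|\lambda|^\gamma n^{o(1)}.\]
By H\"older's inequality and a shift of the index, replacing $B_t$ by $B_{t+i}$ changes $n^{-1}\sum_{t=j}^{k-1}E_\omega[\Xi W_{t+1}B_t]$ by $o(1)$. Averaging over $i<N$, we bound the modulus of this expression by
\[\frac1n\sum_{|t|\le n}E_\omega\Big|\frac1N\sum_{i=0}^{N-1}B_{t+i}\Big|+o(1)\ \longrightarrow\ 2E_0\Big|\frac1N\sum_{i=0}^{N-1}B_i\Big| .\]
The limit tends to $0$ as $N\to\infty$, by the $L^1$ ergodic theorem under $P_0$. This proves the claim.

Thus $I(k)=I(j)+n^{-1}\Lambda\Psi(u)\sum_{t=j}^{k-1}I(t+1)+o(1)$, and Gronwall's inequality gives $I(k)=I(j)e^{\Lambda\Psi(u)(k-j)/n}+o(1)$. By (B), this means that
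\[E_\omega\big[\Xi e^{iuS_n(j,k)}\big]=E_\omega[\Xi]\,e^{\Lambda\Psi(u)(k-j)/n}+o(1).\]
Since $S_n(j,k)$ is $\mathcal F_k$-measurable, induction on $m$ gives convergence of the joint characteristic functions in Theorem~\ref{prog}. Finally, $b>0$ by (C).
\end{proof}

\section{Proof of (A)}\label{secA}

We choose $m_t$ to cancel the terms of $R_th$ which are linear in $u$:
\[m_t=0\ \ (\delta<2),\qquad m_t=\frac{\log n}4H_t+\widetilde H_t\ \ (\delta=2),\qquad m_t=\frac{R_t[y^2]}{2\delta-4}\ \ (2<\delta\le4),\]
where $\widetilde H_t=-\frac{\log2}4H_t-R_t[\frac12y^2\log y+c_2y^2]$. For $\delta=2$ we also define
\begin{equation}\label{beta}
\beta_{-t}=\tfrac12E_\omega H_t(Y_t),\qquad c_*=2E_0\widetilde H_0(Y_0)-1 .
\end{equation}
Let $l_n=\log n$ if $\delta=2$, and $l_n=1$ otherwise. Since $[y^2\log y]_{2+\gamma/2}<\infty$, Lemma~\ref{key} gives
\begin{equation}\label{mw}
|m_t(y)|\le Kl_nQ_t^Ky^{1-\gamma/2},\qquad|w_t(y)|\le Kl_nQ_t^Ky .
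\end{equation}

Fix $p\in(\delta,\delta+\gamma/4]$, with $p\le2$ if $\delta<2$ and $p\le4$ if $\delta<4$. Put $q=\min\{p,4\}$. Considering $|z|\le1$ and $|z|\ge1$ separately, we obtain from the properties of $U$ that on both rays
\begin{gather}
|\rho^{(j)}(z)|\le C|z|^{p-j},\quad j=1,2,3,\label{rho}\\
|z^3U'(z)|+|z^4U(z)|\le C|z|^q,\qquad\text{and}\quad|z^2(U(z)-1)|\le C|z|^q\ \text{ if }\delta\ge2.\label{Ub}
\end{gather}

\begin{proof}[Proof of (A)]
We have $E_\omega h_{t+1}(\Phi_t(y))=h_t+\lambda yh+R_th$ and $y=w_t+m_t$. Therefore
\[J_t=\psi_th'\,(1-e^{\lambda w_t})+h\,(1+\lambda w_t-e^{\lambda w_t})+\lambda m_t(h-1)+(\lambda m_t+R_th).\]
Call a term \emph{negligible} if it is bounded by $o(1/n)Q_t^Ky^{\delta-1-\gamma/4}$, with a deterministic $o(1/n)$.

Let $z=\sqrt\lambda\,y$. The number $\lambda w_t$ is purely imaginary. By \eqref{mw}, the first three terms are at most $Kl_n^2Q_t^K$ times
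\[y^{-1-\gamma}|z^3U'(z)|,\qquad y^{-2}|z^4U(z)|,\qquad y^{-1-\gamma/2}|z^2(U(z)-1)|,\]
respectively, and the third term vanishes if $\delta<2$. By \eqref{Ub}, their sum is at most $Kl_n^2|\lambda|^{q/2}Q_t^Ky^{q-1-\gamma/2}$. If $\delta<4$, then $n|\lambda|^{q/2}$ decays like a power of $n$. If $\delta=4$, it is $O(1/\log n)$ and $l_n=1$. So these three terms are negligible.

By \eqref{rho}, $[\rho(\sqrt\lambda\,\cdot)]_p\le C|\lambda|^{p/2}=o(1/n)$. Hence $R_t[\rho(\sqrt\lambda\,\cdot)]$ is negligible by Lemma~\ref{key}. What remains of $J_t$ is $\lambda m_t+R_t[\Pi(\sqrt\lambda\,\cdot)]$, which we compute from \eqref{Pi}.

If $\delta\ne2,4$, it equals $c_\delta\lambda^\alpha H_t=\Psi(u)H_t/n$.

If $\delta=2$, then $\log\lambda=\log(-iu)+\log2-\log n$, and it equals $\frac\lambda4\log(-iu)H_t=\Psi(u)H_t/n$.

If $\delta=4$, it equals
\[-\tfrac1{32}\lambda^2(\log\lambda)H_t+\lambda^2R_t\big[c_4y^4-\tfrac1{16}y^4\log y\big].\]
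Here $\lambda^2=-4u^2/(n\log n)$ and $\log\lambda\sim-\frac12\log n$. The second term is negligible by Lemma~\ref{key}, and the first is $-(1+o(1))u^2H_t/(16n)$.
\end{proof}

\section{Proof of (B)}\label{secB}

The next lemma holds for all $\delta>1$. Write $\langle\xi\rangle=\xi-E_\omega\xi$.

\begin{lemma}\label{fluct}
Let $g_t(y)$ be a function of $y$ and of the environment shifted by $t$ generations, with $|g_t(y)|\le KQ_t^Ky^q$, $q\ge0$. Let $r\in(1,2]$ satisfy $r(q+1)<\delta$. Then there are $c>0$ and an a.s.\ finite $C(\omega)$ such that, for all $n\in\IN$, $-n\le j\le k\le n$ and $L\in\{1,2,4,\dots\}$,
\[
E_\omega\Big|\sum_{t=j}^{k-1}\langle g_t(Y_t)\rangle\Big|^r\le C(\omega)n,\qquad
E_\omega\Big|\sum_{t=j}^{k-1}\langle g_t(Y_t)-g_t(Y^L_t)\rangle\Big|^r\le C(\omega)L^{-c}n .
\]
\end{lemma}

\begin{proof}
The von Bahr--Esseen inequality \cite{BE65} states that $E|\sum\xi_i|^r\le2\sum E|\xi_i|^r$ for independent centered $\xi_i$ and $r\in[1,2]$. The variable $\Delta_{t,L}=g_t(Y_t^{2L})-g_t(Y_t^L)$ uses only the tosses of generations $t-2L,\dots,t-1$. Splitting the indices into residue classes modulo $2L$, we get
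\[E_\omega\Big|\sum_{t=j}^{k-1}\langle\Delta_{t,L}\rangle\Big|^r\le C\sum_{|t|\le n}\xi_{t,L},\qquad\text{where}\quad\xi_{t,L}=L^{r-1}E_\omega|\Delta_{t,L}|^r .\]
By Corollary~\ref{cor}(i), $\IE\xi_{0,L}\le CL^{r(q+1)-\delta+\epsilon}\le CL^{-2c}$ for some $c>0$. By the maximal ergodic theorem, $\sup_nn^{-1}\sum_{|t|\le n}\xi_{t,L}$ is a.s.\ finite and exceeds $L^{-c}$ with probability at most $CL^{-c}$. By the Borel--Cantelli lemma it is at most $C(\omega)L^{-c}$ for all dyadic $L$. Summing over the scales $L,2L,4L,\dots$ in $L^r(P_\omega)$ gives the second bound. The first follows from the second with $L=1$, since the $g_t(Y^1_t)$ are independent under $P_\omega$ and $\sum_{|t|\le n}E_\omega|g_t(Y_t^1)|^r=O(n)$.
\end{proof}

\begin{proof}[Proof of (B)]
If $\delta<2$, the sum in (B) is $O(n)=o(a_n)$.

If $\delta=2$, apply Lemma~\ref{fluct} to $H_t$ and $\widetilde H_t$, with $q=1-\gamma/2$ and $r$ close to $1$. This gives $E_\omega|\sum\langle m_t(Y_t)\rangle|=O(n^{1/r}\log n)=o(n)$. By \eqref{beta},
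\[E_\omega m_t(Y_t)-\mu_t=E_\omega\widetilde H_t(Y_t)-E_0\widetilde H_0(Y_0).\]
By the ergodic theorem, the sums of these terms are $o(n)$ uniformly in $j$ and $k$.

Now let $2<\delta\le4$. Lemma~\ref{key} allows us to apply Lemma~\ref{fluct} to $m_t$ with $q=1-\gamma$. We can take $r>\delta/2$ if $\delta<4$, and $r=2$ if $\delta=4$. In both cases $n^{1/r}=o(a_n)$. Since $\mu_t-E_\omega m_t(Y_t)=E_\omega w_t(Y_t)$, it remains to show that $\sum_{t=j}^{k-1}E_\omega w_t(Y_t)=o(a_n)$ uniformly.

For $f(y)=y^2$ we have $Gf=-(2\delta-4)y$, so $E_\omega f_{t+1}(\Phi_t(y))-f_t(y)=-(2\delta-4)w_t(y)$. Thus
\[(2\delta-4)\sum_{t=j}^{k-1}E_\omega w_t(Y_{-n,t})=E_\omega f_j(Y_{-n,j})-E_\omega f_k(Y_{-n,k}).\]
Since $|f_t(y)|\le KQ_ty^2$, Corollary~\ref{cor}(i) and \eqref{BC} bound the modulus of the right side by $n^{(3-\delta)^++o(1)}$. By \eqref{mw} and Corollary~\ref{cor}(ii), for every $r$,
\[\big\|E_\omega|w_t(Y_t)-w_t(Y_{-n,t})|\big\|_r\le C(1+n+t)^{2-\delta+\epsilon}.\]
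So replacing $Y_{-n,t}$ by $Y_t$ also costs at most $n^{(3-\delta)^++o(1)}$. Finally, $(3-\delta)^+<2/\delta$ because $(\delta-1)(\delta-2)>0$.
\end{proof}

\section{Proofs of (C) and Theorem~\ref{prog}}\label{secC}

\begin{proof}[Proof of (C)]
Write $V_t=Y_{0,t}$ and $f(y)=y^\delta$. By stationarity,
\[E_0f_n(V_n)-E_0f_0(1)=\sum_{t=0}^{n-1}E_0H_t(V_t)=\sum_{t=0}^{n-1}E_0H_0(Y_0^t).\]
The summands tend to $\Lambda$ by dominated convergence. For each $\epsilon>0$ we have $|f_n(y)-y^\delta|\le KQ_ny^{\delta-\gamma}\le\epsilon y^\delta+C_\epsilon Q_n^{\delta/\gamma}$. Hence $n^{-1}E_0V_n^\delta\to\Lambda$. Since $D_{n,0}$ has the law of $V_n-1$ under $P_0$, the formula for $\Lambda$ follows.

To prove positivity, let $p=\delta-\gamma/2>1$ and $g(y)=y^\delta-y^p$, with corrected version $g_t$. Then $Gg=p(\delta-p)y^{p-1}$ and $|R_tg|\le KQ_t^Ky^{p-1-\gamma/2}$. So for large $K_0$,
\begin{equation}\label{sub}
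E_\omega g_{t+1}(\Phi_t(y))\ge g_t(y)+1\quad\text{whenever }y>\ell_t:=K_0Q_t^{K_0}.
\end{equation}
By (B2) we can choose $y_0$ such that, with positive $P_0$-probability, $Y_0\le y_0$ and all cookies of generation $0$ are less than $1$. We take $K_0\ge y_0$. Put
\[\Sigma_k=\sup_{t\ge k}\Big(\max_{y\le\ell_t}|g_t(y)|-(t-k)\Big),\qquad N^k_t=g_t(V_t)-(t-k)-\Sigma_k\quad(t\ge k\ge1).\]
The inner maxima form a stationary integrable sequence, so $0\le\Sigma_k<\infty$ a.s. If $N^k_t>0$, then $V_t>\ell_t\ge y_0$. Consider the events
\[\mathcal E_{k,t}=\{V_{k-1}\le y_0,\ N^k_i>0\text{ for all }i\in[k,t]\}.\]
For fixed $n$ the events $\mathcal E_{k,n}$, $1\le k\le n$, are disjoint. By \eqref{sub},
\[E_\omega[N^k_{t+1};\mathcal E_{k,t+1}]=E_\omega[(N^k_{t+1})^+;\mathcal E_{k,t}]\ge E_\omega[N^k_t;\mathcal E_{k,t}].\]
Using also $N^k_n\le g_n(V_n)$ and $V_{k-1}\le Y_{k-1}$, we obtain
\begin{align*}
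E_\omega g_n(V_n)^+&\ge\sum_{k=1}^nE_\omega[N^k_k;\mathcal E_{k,k}]\\
&\ge\sum_{k=1}^nP_\omega(Y_{k-1}\le y_0)\min_{y\le y_0}E_\omega\big(g_k(\Phi_{k-1}(y))-\Sigma_k\big)^+ .
\end{align*}
The last summands form a stationary sequence. They have positive mean, because $g_1(y)\to\infty$ as $y\to\infty$, and $\Phi_0(y)$ is unbounded when all cookies of generation $0$ are less than $1$. Thus $E_0g_n(V_n)^+\ge cn$. Since $g_n(y)^+\le2y^\delta+KQ_n^K$, we conclude that $\Lambda>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{prog}]
For $\delta\le4$ the theorem now follows from Lemma~\ref{suff}. Let $\delta>4$ and fix a dyadic $L$. Under $P_\omega$ the sequence $(Y^L_t)$ is $L$-dependent. For real $u_1,\dots,u_m$ the ergodic theorem gives
\[\frac1n\Var_\omega\Big(\sum_{i=1}^mu_i\sum_{t=k^n_{i-1}}^{k^n_i-1}Y_t^L\Big)\to\sigma_L^2\sum_{i=1}^mu_i^2(x_i-x_{i-1}),\]
where $\sigma_L^2=\sum_{|t|\le L}\IE\operatorname{Cov}_\omega(Y^L_0,Y^L_t)$. It also gives $\sum_{|t|\le n}E_\omega(Y_t^L)^3=O(n)$.

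A sum of centered $L$-dependent variables $\xi_t$ with total variance $1$ is within Kolmogorov distance $C_L\sum E|\xi_t|^3$ of the standard normal law \cite[Theorem 2.6]{CS04}. So the asserted convergence holds for $(Y_t^L)$, centered by its quenched means, with $b=2\sigma_L^2$. Lemma~\ref{fluct} applies to $g_t(y)=y$ with $q=1$ and $r=2$. It shows that $\sigma_L$ has a limit $\sigma$ along dyadic $L$, and that the convergence holds for $(Y_t)$ with $b=2\sigma^2$.

All $Y^L_t$ are non-increasing functions of the independent success indicators. By Harris' inequality their quenched covariances are non-negative. Therefore $\sigma^2\ge\lim_L\IE\Var_\omega Y_0^L=\IE\Var_\omega Y_0$. This is positive, since by (B2) the variable $Y_0$ is unbounded under $P_\omega$ with positive $\IP$-probability.
\end{proof}

\section{Proofs of Theorems~\ref{main1} and~\ref{main2}}\label{final}

\begin{proof}[Proof of Theorem~\ref{main1}]
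Transience was shown in Section~\ref{bp}. The statements about $\Lambda$, $\beta_z$ and $A_k$ follow from (C), \eqref{beta}, Corollary~\ref{cor}(ii) and the ergodic theorem. Put $\cT_n(k)=(T_k-A_{n,k})/a_n$. By \eqref{Tn},
\begin{equation}\label{TS}
\cT_n(k)=S_n(-k,0)-\frac2{a_n}\sum_{t=-k}^{-1}(Y_t-Y_{-k,t})+\frac{\Theta_k}{a_n}.
\end{equation}
Theorem~\ref{prog} and Corollary~\ref{cor}(iv) give convergence of the finite-dimensional distributions. We shall prove that for every $\epsilon>0$
\begin{equation}\label{drop}
\lim_{\eta\to0}\limsup_{n\to\infty}P_\omega\Big(\min_{0\le k\le k'\le n,\ k'-k\le\eta n}\big(\cT_n(k')-\cT_n(k)\big)<-5\epsilon\Big)=0 .
\end{equation}

Let us first explain why this suffices. By \cite[Theorem 12.12.3]{Wh02}, tightness in $M_1$ follows if the supremum is tight and two kinds of oscillation over short time intervals are small in probability. The first is the oscillation near the endpoints $0$ and $1$. The second is the distance from a value of the path to the segment joining an earlier and a later value. The second kind is bounded by the largest decrease, which is controlled by \eqref{drop}. Outside the event in \eqref{drop}, the path on a short interval lies between its initial value minus $5\epsilon$ and its final value plus $5\epsilon$. So the supremum and the endpoint oscillations are controlled by the finite-dimensional distributions.

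\emph{Step 1.} Call $s$ a \emph{visit} if $Y_s=1$. Let $[j,j']\subset[-n,0]$ be an interval of length at most $2\eta n$. For $s\in[j,j']$, let $P^s$ denote quenched probabilities computed with $Y_{s,\cdot}$ in place of $Y$. Use Theorem~\ref{prog} along subsequences, together with Corollary~\ref{cor}(iv). For small $\eta$ and large $n$ we get, uniformly in $s$ and in the interval,
\[P^s(|S_n(s,j')|\ge\epsilon)\le\tfrac13,\qquad P^s(S_n(s,j')\le-\epsilon)\le e(\eta)+o(1),\]
where $e(\eta)=\sup_{x\le2\eta}P(\cZ(x)\le-\epsilon)$. Since the L\'evy process $\cZ$ has no negative jumps, $e(\eta)=o(\eta)$.

We now use Ottaviani's argument. Let $\tau$ be the first visit in $(s,j']$ with $|S_n(s,\tau)|>2\epsilon$. The Markov property at $\tau$ gives
\[P^s(\tau\text{ exists})\le\tfrac12,\qquad P^s(\tau\text{ exists},\ S_n(s,\tau)<0)\le\tfrac32e(\eta)+o(1).\]
Start from the first visit $\tau_0$ of $Y$ in $[j,j']$ and iterate this construction, obtaining $\tau_0<\tau_1<\cdots$. The probability that some $S_n(\tau_i,\tau_{i+1})$ is negative is at most $3e(\eta)+o(1)$. If none is negative, then $S_n(s,s')\ge-4\epsilon$ for all visits $s\le s'$ in $[j,j']$.

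We can choose $O(1/\eta)$ such intervals so that any two points of $[-n,0]$ at distance at most $\eta n$ lie in one of them. The middle term of \eqref{TS} vanishes when $-k$ is a visit. This proves \eqref{drop}, with $4.5\epsilon$ in place of $5\epsilon$, for those $k,k'$ for which $-k$ and $-k'$ are visits.

\emph{Step 2.} Choose $a$ with $1/\delta<a<\min\{1,\max\{2/\delta,1/2\}\}$. By Theorem~\ref{life} and \eqref{BC}, $\sum_{|s|\le n}\pi_{s,[n^a]}\to0$. Together with Corollary~\ref{cor}(iii), this shows that with $P_\omega$-probability tending to $1$ every subinterval of $[-n,0]$ of length $2n^a$ contains a visit. Now $T_k$ is increasing in $k$, and $\max_{|t|\le n}|\mu_t|\le n^{o(1)}$. So over an interval of length $O(n^a)$ the process $\cT_n$ decreases by at most $n^{a+o(1)}/a_n\to0$. Given $k\le k'$, either $[-k',-k]$ contains no visit and is such an interval, or we may pass to its first and last visits at a cost $o(1)$. This proves \eqref{drop}.
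\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
We use the following case of \cite[Theorem 4.1]{SY96}. If $(\xi_i)$ is stationary and centered, and its strong mixing coefficients decay faster than every power, then $\|\sum_{i=1}^n\xi_i\|_r\le C\sqrt n\|\xi_0\|_{2r}$ for $r>2$. The constant depends only on $r$ and on the bound for the coefficients. In particular, (M) and (B2) imply (B3) with $\theta=1/2$. Mixing also implies (B1).

If $\xi_t$ is a stationary sequence of functions of $L$ consecutive stacks, then
\begin{equation}\label{mix}
\Big\|\sum_{t=1}^n(\xi_t-\IE\xi_0)\Big\|_r\le C\sqrt{n\min\{n,L\}}\,\|\xi_0\|_{2r}.
\end{equation}
This is trivial for $L\ge n$. For $L<n$, apply the quoted inequality to each residue class modulo $2L$.

\emph{Step 1: the centering for $\delta>2$.} We have $\mu_t=E_\omega Y^1_t+\sum_LE_\omega(Y_t^{2L}-Y_t^L)$, where $L$ is dyadic. The term with index $L$ depends on $2L$ stacks, and its norms are $O(L^{2-\delta+\epsilon})$ by Corollary~\ref{cor}(i). Put $\bar A_k=A_k-k/v$. Summing \eqref{mix} over $L$ gives
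\begin{equation}\label{Abar}
\|\bar A_{j+n}-\bar A_j\|_r\le
\begin{cases}Cn^{\max\{1/2,\,3-\delta\}+\epsilon},&2<\delta<4,\\ C\sqrt n,&\delta\ge4.\end{cases}
\end{equation}
If $\delta<4$, then \eqref{BC} gives $\max_{k\le n}|\bar A_k|=o(a_n)$ a.s. If $\delta=4$, decompose $[0,k]$ into dyadic intervals to get
\[\Big\|\max_{k\le2^j}|\bar A_k|\Big\|_4\le C\sum_{i=0}^j2^{(j-i)/4}2^{i/2}\le C2^{j/2}.\]
Hence $\IP(\max_{k\le2^j}|\bar A_k|>\epsilon\sqrt{j2^j})\le C\epsilon^{-4}j^{-2}$, and again $\max_{k\le n}|\bar A_k|=o(a_n)$ a.s. This proves the first claim of (iii).

\emph{Step 2: the centering for $\delta=2$.} Define $H^L_t$ in the same way as $H_t$, but with $\psi_{t+1}(x)$ replaced by $0$ for $x>2L$. For $y\le L$, \eqref{psi1} and the sixth moment bound of Lemma~\ref{elem}(i) give
\[|H_t(y)-H_t^L(y)|\le KQ_tE_\omega[\Phi_t(y)^2;\Phi_t(y)>2L]\le KQ_t^K/L .\]
The variable $\xi_t=E_\omega[H_t^L(Y_t^L);Y_t^L\le L]$ depends on at most $5L$ consecutive stacks, and
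\[|2\beta_{-t}-\xi_t|\le KQ_t^K\big(L^{-1}+E_\omega[Y_t^{1-\gamma};\,Y_t\ne Y_t^L\text{ or }Y_t>L]\big).\]
By Corollary~\ref{cor}(ii), all norms of the right side are $O(L^{-\gamma/2})$. Take $L=[\sqrt n]$. Then \eqref{mix} and \eqref{BC} give
\[\max_{k\le n}\Big|\sum_{z=1}^k(\beta_z-\Lambda/2)\Big|\le n^{1-\gamma/4+o(1)}=o(n/\log n).\]
This proves the first claim of (ii).

\emph{Step 3: the position.} We invert as in \cite{BS08b} and \cite{KM11}. Let $X_n^*$ be any of $X_n$, $\sup_{i\le n}X_i$, $\inf_{i\ge n}X_i$, and let $m'=m+[m^{1/4}]$. If $Y_{-k}=1$, the walk never steps left from $k$. Therefore
\[P_\omega(T_m>n)\le P_\omega(X_n^*<m)\le P_\omega(T_{m'}>n)+P_\omega(Y_t>1\text{ for all }t\in[-m',-m]).\]
The last term tends to $0$ as $m\to\infty$, by Corollary~\ref{cor}(iii) and \eqref{BC}. Suppose that $m=m(n)\to\infty$, and that $(n-A_{m,m})/a_m$ and $(n-A_{m',m'})/a_{m'}$ both tend to $y$. Then $P_\omega(X_n^*<m)\to P(Z_{\alpha,b}>y)$. The four limit laws follow from these choices of $m$, rounded up to an integer:
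\[
\begin{array}{lll}
\delta<2:& m=xn^{\delta/2},\ x>0,& y=x^{-2/\delta};\\[2pt]
\delta=2:& m=x_n+xn/\log^2n,& y=-x\Lambda^2/4;\\[2pt]
2<\delta\le4:& m=vn+xa_n,& y=-xv^{-1-2/\delta};\\[2pt]
\delta>4:& m=v(2n-A_{[vn]})+x\sqrt n,& y=-xv^{-3/2}.
\end{array}
\]
The second line uses Step 2 and $x_n\sim2n/(\Lambda\log n)$. The third uses Step 1. For the fourth, \eqref{Abar} and \eqref{BC} show that $|m-vn|\le n^{1/2+o(1)}$, and that $|\bar A_k-\bar A_{[vn]}|\le n^{1/3+o(1)}$ for $|k-vn|\le n^{2/3}$. Hence both $A_m$ and $A_{m'}$ equal $n+x\sqrt n/v+o(\sqrt n)$.

\emph{Step 4: the quenched mean for $\delta>4$.} A centered stationary sequence with all moments and with mixing coefficients decaying faster than every power satisfies the central limit theorem, possibly with variance zero \cite{Ib62}. This applies to the centered version of $(E_\omega Y_t^L)_t$ for fixed $L$. By \eqref{mix}, the remaining scales contribute at most $CL^{-1}\sqrt n$ to the norms of $\bar A_n$. So $\bar A_n/\sqrt n$ has a centered normal limit. By \eqref{Abar} its variance is $\lim_n n^{-1}\Var A_n$.

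Given $\delta>4$, choose $M\in\IN$ and $0<p<p'<1$ with $M(p+p'-1)=\delta$. Let the stacks be i.i.d., each consisting of $M$ cookies equal to $p$ or of $M$ cookies equal to $p'$, with equal probabilities. Change the stack at a site $z\in[1,n]$ from $p'$ to $p$, keeping the uniform variables fixed. No $Y_t$ decreases. With probability $p'-p$ the first toss at $z$ turns from a success into a failure, and then $Y_{-z}$ increases by at least $1$. Thus $A_n$ increases by at least $2(p'-p)$, and
\[\Var A_n\ge\sum_{z=1}^n\Var\big(\IE[A_n\,|\,\omega_z]\big)\ge(p'-p)^2n .\]
The normal limit is therefore non-degenerate. If \eqref{flt} held with a deterministic centering $c_{n,k}$, then $(A_n-c_{n,n})/\sqrt n$ would tend to $0$ a.s., which is impossible.
\end{proof}

\appendix
\section{Proofs of technical results}

\begin{proof}[Proof of Lemma~\ref{elem}]
Let $N_t(y)$ be the number of failures before the $y$-th success among the tosses of generation $t$ that come after the first $M_t$. It is a sum of $y$ independent geometric variables with mean $1$ and variance $2$. So $E_\omega|N_t(y)-y|^r\le Cy^{r/2}$. Also
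\begin{equation}\label{dom}
\Phi_t(y)\le1+M_t+N_t(y).
\end{equation}

(i) If $y\le M_t$, then \eqref{dom} gives $E_\omega|\Delta|^r\le CM_t^r$, and all three bounds follow. Let $y>M_t$, and let $S$ count the successes among the first $M_t$ tosses. Then $S$ is independent of $N_t$, $E_\omega(2S-M_t)=\delta_t$, and
\[\Delta=(1+M_t-2S)+\big(N_t(y-S)-(y-S)\big).\]
The first term is at most $1+M_t$ in absolute value. Given $S$, the second is centered, with variance $2(y-S)$ and $r$-th absolute moment at most $Cy^{r/2}$. This proves (i).

For the remaining parts take $s=0$. By \eqref{dom}, the chain started from $y$ is dominated by the critical Galton--Watson process with immigration given by $\widehat V_0=y$ and $\widehat V_{j+1}=1+M_j+N_j(\widehat V_j)$.

(ii) We may assume $r\ge2$. Put $B=y+\sum_{j=0}^{t-1}(1+M_j)\ge t$ and $x=\max_{j\le t}(E_\omega\widehat V_j^r)^{1/r}<\infty$. The process $\widehat V_j-y-\sum_{i=0}^{j-1}(1+M_i)$ is a martingale. Up to time $t$ its increments have $L^r(P_\omega)$ norm at most $C\sqrt x$. Burkholder's inequality gives $x\le B+C\sqrt{tx}$, so $x\le CB$.

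(iii) With these geometric offspring, an individual has no descendants $j$ generations later with probability $j/(j+1)\ge e^{-1/j}$. Therefore
\[P_\omega(\widehat V_t=1+M_{t-1})\ge\exp\Big(-\frac yt-\sum_{j=1}^{t-1}\frac{1+M_{t-1-j}}j\Big)\ge\exp\Big(-1-4\sum_{j=2}^t\frac{M_{t-j}}j\Big).\]
Since $\chi_t=1$, the first $1+M_{t-1}$ tosses of generation $t$ are all successes with probability at least $\kappa2^{-1-M_{t-1}}\ge\kappa e^{-4M_{t-1}}$. These two events are independent, and on their intersection the chain equals $1$ at time $t+1$.
\end{proof}

\end{document}
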